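\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[The PushTASEP on a graph and elliptic curves]
{The multispecies PushTASEP on a graph and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a multispecies PushTASEP with site-dependent rates in which particles follow an arbitrary irreducible random walk on $n$ sites. A geometric walk on the ring gives the $t$-PushTASEP. For every walk, the single-species stationary distribution is given by principal minors of the Laplacian. We then ask for which walks the multispecies stationary distribution is given by multiline diagrams. We find an $(n+1)$-parameter family of such walks, attached to $n$ points on an elliptic curve. The weights of the diagrams are products of theta functions, and the partition function is a product of Hamiltonians of the elliptic Ruijsenaars system. The ring, with its Macdonald polynomials at $q=1$, is a degenerate member of this family. Conversely, among walks that stay connected when any two sites are deleted, multiline diagrams give the stationary distribution only for the Zariski closure of the elliptic family. This happens exactly when the principal minors factor over pairs of sites.
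\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ferrari and Martin \cite{FM07} discovered that the stationary distribution of the multispecies TASEP on a ring can be built from independent single-species configurations, stacked in a \emph{multiline diagram}. The construction was extended to the ASEP by Martin \cite{Mar20}. Following work of Cantini, de Gier and Wheeler \cite{CdGW15}, it was turned into a formula for Macdonald polynomials by Corteel, Mandelshtam and Williams \cite{CMW22}. Ayyer, Martin and Williams \cite{AMW24} then proved that the diagrams with general variables $x_1,\dots,x_n$ and $q=1$ describe the inhomogeneous $t$-PushTASEP.

All of these results concern a ring. However, both the $t$-PushTASEP and its diagrams are driven by a random walk, and both still make sense for any other walk on any finite graph. It is natural to ask how far the construction extends, and what property of the ring it uses. This paper answers both questions. The construction works for a family of walks defined by interpolation on an elliptic curve (Theorem~\ref{thm:elliptic}). Under a connectivity assumption, it works only for these walks and their degenerations (Theorem~\ref{thm:class}).

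We do not use Macdonald polynomials, and we obtain a new proof of the multiline description in \cite{AMW24} as a limit. We realize the passage from one row of a diagram to the next as Lagrange interpolation in a space of elliptic functions of several variables. An exchange operator on this space reduces the key identity to the case of one particle. For the converse, we reconstruct the elliptic curve from the Green function of the walk.

The $t$-PushTASEP on the ring has been studied through the Yang--Baxter equation by Aggarwal, Nicoletti and Petrov \cite{ANP23} and by Ayyer and Kuniba \cite{AK25,AK26}, who also allow several particles per site. Ben Dali and Williams \cite{BDW26} found a version for interpolation polynomials. With one species on a general graph, our process is a variant of Spitzer's long-range exclusion process \cite{Spi70,Lig80}. In that process a particle may settle back at its starting site, and the stationary measures are of product form. Here, as in \cite{AMW24}, it may not, and determinants appear instead. Stochastic models related to elliptic quantum groups were introduced by Borodin \cite{Bor17} and Aggarwal \cite{Agg17}. They are of a different kind, with rates that depend on a height function.

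Several of our tools are borrowed. The interpolation functions of Section~\ref{sec:proof} are closely related to the elliptic weight functions of Tarasov and Varchenko \cite{TV97}, and their vanishing conditions resemble those of Feigin and Odesskii \cite{FO97}. The exchange operator is an elliptic Demazure--Lusztig operator with a dynamical parameter, as in Rim\'anyi and Weber \cite{RW20}. In Section~\ref{sec:class}, the comparison of products around cycles is suggested by work on matrices with equal principal minors \cite{Loe86}, and the flat family of curves is modelled on that of Lekili and Polishchuk \cite{LP19}.

\subsection{Definition of the PushTASEP on a graph}

Let $V=\{1,\dots,n\}$ with $n\ge2$. A \emph{kernel} is an irreducible stochastic matrix $p$ on $V$ with zero diagonal. Fix a kernel, positive numbers $x_1,\dots,x_n$, and a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ with $\lambda_n=0$, called the \emph{content}. A configuration is a rearrangement $\eta$ of $\lambda$, and $\eta_j$ is the species at site $j$. Larger species are stronger, and species $0$ is a vacancy.

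A bell rings at site $j$ at rate $1/x_j$. A carrier then picks up the content of $j$, leaves a vacancy there, and performs a random walk with kernel $p$. At each site other than $j$ that it visits, it exchanges its load with the occupant if the occupant is weaker. It stops as soon as its load is a vacancy. The whole excursion is instantaneous. We call this process the \emph{PushTASEP with kernel $p$}.

The $t$-PushTASEP of \cite{AMW24} is the case
\begin{equation}\label{eq:ring}
p(j,j+k)=\frac{t^{k-1}}{1+t+\dots+t^{n-2}}\qquad(1\le k\le n-1),
\end{equation}
with sites taken modulo $n$.

\subsection{Main results}

Let $\pi$ be the invariant distribution of $p$, and let $L=\diag(\pi)(1-p)$ be its \emph{Laplacian}. We write $M_A$ for the principal submatrix of a matrix $M$ indexed by $A$, and we put $x^A=\prod_{j\in A}x_j$. For $0\le m\le n-1$ and $|A|=m$, define
\[
w(A)=\det L_A,\qquad Z_m=\sum_{|A|=m}w(A)x^A,\qquad \mu_m(A)=\frac{w(A)x^A}{Z_m}.
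\]

\begin{thm}\label{thm:single}
For every kernel, the PushTASEP with $m$ particles of a single species has stationary distribution $\mu_m$.
\end{thm}

By the matrix-tree theorem, the vacancies are therefore distributed as the roots of a weighted random spanning forest with $n-m$ trees. Such root sets were studied by Avena and Gaudilli\`ere \cite{AG13}.

For nonempty $R\subseteq V$, let $H_R(v,r)$ be the probability that the walk started at $v$ first meets $R$ at $r$. A walk started in $R$ meets it at time $0$.

\begin{defn}\label{def:diagram}
The random \emph{multiline diagram} with content $\lambda$ has rows $1,\dots,\lambda_1$, numbered from the bottom. Row $i$ has balls at a set of $\lambda_i'=\#\{j:\lambda_j\ge i\}$ sites with law $\mu_{\lambda'_i}$, independently of the other rows. The balls are labelled from the top row down.

To label row $i$, take the balls of row $i+1$ in decreasing order of label, breaking ties by site. If the current ball is at site $v$, and $R$ is the set of sites of unlabelled balls in row $i$, match it to $r\in R$ with probability $H_R(v,r)$ and copy its label there. The balls of row $i$ left over at the end get label $i$.

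We call $p$ \emph{solvable} if, for all $\lambda$ and all $x_1,\dots,x_n$, the bottom row has the stationary distribution of the PushTASEP with kernel $p$.
\end{defn}

The laws of the rows are dictated by Theorem~\ref{thm:single}. For the kernel \eqref{eq:ring}, these are the diagrams of \cite{Mar20,CMW22} at $q=1$.

Let $[z]=\theta_1(z\,|\,\tau)$ be the odd Jacobi theta function, normalized to have its zeros on $\Lambda=\ZZ+\tau\ZZ$. Choose $\gamma,u_1,\dots,u_n\in\CC$, write $u_{ij}=u_i-u_j$, and assume that
\begin{equation}\label{eq:nondeg}
u_{ij},\ u_{ij}-\gamma\notin\Lambda\quad(i\ne j),\qquad K\gamma\notin\Lambda\quad(1\le K\le n).
\end{equation}
For $j\ne l$ put
\begin{equation}\label{eq:p}
p(j,l)=\frac{\alpha_l}{\alpha_j}\,\frac{[\gamma]}{[(n-1)\gamma]}\,\frac{[u_{jl}-(n-1)\gamma]}{[u_{jl}+\gamma]},
\qquad\text{where}\quad \alpha_j=\prod_{i\ne j}\frac{[u_{ji}-\gamma]}{[u_{ji}]}.
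\end{equation}
We will see that the rows of this matrix sum to $1$. When it is a kernel, we call it an \emph{elliptic kernel}.

We call the parameters \emph{admissible} if $\tau$ is purely imaginary, $\gamma>0$, and the $u_i$ are real with mutual distances greater than $(n-1)\gamma$ in $\RR/\ZZ$. In that case all the numbers \eqref{eq:p} are positive, since $[z]>0$ on $(0,1)$.

\begin{thm}\label{thm:elliptic}
Every elliptic kernel is solvable. Explicitly, give a row with balls at the sites $A$ the weight
\begin{equation}\label{eq:rowweight}
\prod_{i\in A}\alpha_ix_i\prod_{i\in A,\ j\notin A}\frac{[u_{ij}+\gamma]}{[u_{ij}]},
\end{equation}
and give a match from $v$ to $r$, made when the unlabelled balls form a set $R$ of size $K$, the weight
\begin{equation}\label{eq:matchweight}
H_R(v,r)=\frac{[K\gamma-u_{vr}]}{[K\gamma]}\prod_{i\in R\setminus\{r\}}\frac{[u_{vi}]}{[u_{ri}]}\prod_{i\in R}\frac{[u_{ri}-\gamma]}{[u_{vi}-\gamma]}.
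\end{equation}
Let the weight of a diagram be the product of the weights of its rows and matches. The stationary probability of $\eta$ is the total weight of the diagrams with bottom row $\eta$, divided by $\prod_i\mathcal H_{\lambda'_i}$, where $\mathcal H_m$ is the sum of \eqref{eq:rowweight} over $|A|=m$.
\end{thm}

The $\mathcal H_m$ are the classical Hamiltonians of the elliptic Ruijsenaars system \cite{Rui87}, with positions $u_i$ and momenta $\log(\alpha_ix_i)$. Their product takes the place of the Macdonald polynomial $P_\lambda(x;1,t)=\prod_ie_{\lambda'_i}(x)$.

\begin{eg}
For $\lambda=(2,1,0,\dots,0)$, the probability of finding species $2$ at $i$ and species $1$ at $k$ is
\[
\mu_2(\{i,k\})\sum_{v}\mu_1(\{v\})H_{\{i,k\}}(v,i).
\]
The kernel \eqref{eq:ring} is a limit of elliptic kernels (Section~\ref{sec:ring}). For this kernel, with $n=3$, $i=1$ and $k=2$, we get $x_1x_2\bigl(x_1+x_3/(1+t)\bigr)/(e_1e_2)$, in agreement with \cite[Example~1.2]{AMW24}.
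\end{eg}

Our second main result is the converse. We call a kernel \emph{$3$-connected} if the directed graph of its positive entries remains strongly connected whenever at most two sites are deleted.

\begin{thm}\label{thm:class}
Let $n\ge4$ and let $p$ be a $3$-connected kernel. The following are equivalent.
\begin{enumerate}
\item[(a)] The kernel $p$ is solvable.
\item[(b)] There are positive numbers $C_m$ and $g_{ij}=g_{ji}$ such that, for all $A\subsetneq V$,
\[
\det(1-p)_A=C_{|A|}\prod_{\{i,j\}\subseteq A}g_{ij}.
\]
\item[(c)] The kernel $p$ lies in the Zariski closure of the set of elliptic kernels.
\end{enumerate}
The implications \textup{(c)}$\Rightarrow$\textup{(a)}$\Rightarrow$\textup{(b)} hold for every kernel.
\end{thm}

Thus the multispecies problem is solved by multiline diagrams precisely when the single-species measures have a common two-body interaction and no higher ones. Biased nearest-neighbour walks on tori of dimension at least two fail this test (Corollary~\ref{cor:torus}). We do not know whether (b) implies (c) without the connectivity assumption, and we do not list the degenerate members of the closure.

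Finally, the currents can be computed for every kernel, solvable or not. Here every step of the carrier counts, including steps in loops.

\begin{thm}\label{thm:current}
Let $1\le i\le\lambda_1$ and $m=\lambda'_i$. In stationarity, the expected number of steps from $a$ to $b$ per unit time made by particles of species at least $i$ is $\pi(a)p(a,b)Z_{m-1}/Z_m$.
\end{thm}

Section~\ref{sec:basic} collects basic facts and proves Theorem~\ref{thm:single}. Section~\ref{sec:diagrams} reduces solvability to a commutation relation, and Section~\ref{sec:kernels} develops the properties of elliptic kernels. Theorems~\ref{thm:elliptic}, \ref{thm:class} and~\ref{thm:current} are proved in Sections~\ref{sec:proof}, \ref{sec:class} and~\ref{sec:current}.

\section{Basic properties of the PushTASEP}\label{sec:basic}

We abbreviate $A\cup\{j\}$ to $A+j$ and $A\setminus\{j\}$ to $A-j$.

\subsection{Projections}\label{sec:proj}

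Let $\phi$ be a weakly increasing map of the species with $\phi(0)=0$. As on the ring \cite[Section~2.1]{AMW24}, applying $\phi$ at every site turns the process with content $\lambda$ into the process with content $\phi(\lambda)$. To see this, use the same bells and the same walks in both. An exchange in the first process either is an exchange in the second, or involves two species with the same image and is invisible there.

\subsection{Transition probabilities}

Let $\Omega_k(R)$ be the set of $k$-tuples of distinct elements of $R$, and let $\Omega_k=\Omega_k(V)$. For $k\le n-1$, we identify $\Omega_k$ with the configurations of $k$ particles of distinct species, by listing their sites from the strongest particle to the weakest. For $|R|\ge k$, define a stochastic matrix on $\Omega_k$ by
\begin{equation}\label{eq:T}
T_R(s,r)=\prod_{a=1}^kH_{R\setminus\{r_1,\dots,r_{a-1}\}}(s_a,r_a)\qquad\text{for } r\in\Omega_k(R),
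\end{equation}
and $T_R(s,r)=0$ otherwise. In words, the particles take turns, and each walks until it finds a free site of $R$. We say that they \emph{settle} in $R$.

When the particles settle in $V-j$, the only ones that move are the particle at $j$ and those that are displaced in turn. This is the effect of a bell at $j$. So the generator of the process on $\Omega_k$ is
\[
Q=\sum_{j\in V}x_j^{-1}(T_{V-j}-1).
\]

\subsection{The walk on a subset}

The matrix $L$ has zero row and column sums. Consequently $w(V-j)$ does not depend on $j$. By irreducibility, $w(A)>0$ for all $A\ne V$.

Let $W\subseteq V$ with $|W|\ge2$, and put $B=V\setminus W$. Watching the walk on $W$ and deleting repetitions gives a kernel $p^W(j,l)=H_{W-j}(j,l)$ on $W$, with the same hitting probabilities as $p$. The Schur complement $L^W=L_W-L_{W,B}L_B^{-1}L_{B,W}$ again has zero row and column sums, and
\begin{equation}\label{eq:trace}
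p^W(j,l)=-\frac{L^W_{jl}}{L^W_{jj}},\qquad \det L^W_A=\frac{w(A\cup B)}{w(B)}\quad(A\subseteq W).
\end{equation}
In particular, $L^W$ is a positive multiple of the Laplacian of $p^W$.

In the state $s\in\Omega_k$, a bell at $s_a$ leaves the stronger particles in place. It moves particle $a$ by one step of $p^W$, where $W=V\setminus\{s_1,\dots,s_{a-1}\}$. So the particles can be brought to any prescribed sites, one after another. Hence $Q$ is irreducible, and by projection so is the process with any content.

\subsection{Single-species stationary distributions}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Every transition has the form $B+j\to B+l$ with $|B|=m-1$. Its rate is $x_j^{-1}p^W(j,l)$, where $W=V\setminus B$. By \eqref{eq:trace}, the flow along it under the measure $w(A)x^A$ is
\[
w(B+j)\,x^B\,p^W(j,l)=-w(B)\,x^B\,L^W_{jl}.
\]
The rows and columns of $L^W$ sum to zero. So, for each fixed $B$, these flows are balanced at every state $B+j$. Summing over $B$ gives stationarity.
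\end{proof}

\section{Multiline diagrams}\label{sec:diagrams}

The way ties are broken in Definition~\ref{def:diagram} does not matter. This is the abelian property of Diaconis and Fulton \cite{DF91}, whose short proof we recall.

\begin{lem}\label{lem:abelian}
When several particles settle in $R$, the law of the set they occupy does not depend on their order.
\end{lem}

\begin{proof}
It suffices to exchange two consecutive particles, starting at $v$ and $v'$, with $R$ the set still free. By the Markov property, $H_{R-r}(v',r')=H_R(v',r')+H_R(v',r)H_{R-r}(r,r')$. So the probability that they occupy $\{r,r'\}$ is
\[
H_R(v,r)H_R(v',r')+H_R(v,r)H_R(v',r)H_{R-r}(r,r')
\]
plus the same expression with $r$ and $r'$ exchanged. The total is symmetric in $v$ and $v'$.
\end{proof}

Let $\bT_m=\sum_{|R|=m}\mu_m(R)T_R$, a stochastic matrix on $\Omega_m$.

\begin{prop}\label{prop:criterion}
If $\bT_m$ commutes with $Q$ on $\Omega_m$ for all $1\le m\le n-1$, then $p$ is solvable.
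\end{prop}

\begin{proof}
Let $\lambda^{(i)}$ be obtained from $\lambda$ by replacing the parts smaller than $i$ by $0$. We show by downward induction that row $i$ is stationary for the content $\lambda^{(i)}$. This is trivial for the empty row $\lambda_1+1$.

Put $m=\lambda'_i$ and $k=\lambda'_{i+1}$. Let $s\in\Omega_m$ have the stationary law $\mathbb P$ of $Q$, and give particle $a$ the label $\lambda_a$. Let the particles settle in an independent set $R$ with law $\mu_m$. The result has law $\mathbb P\bT_m$. This law is stationary for $Q$, so it equals $\mathbb P$. By Section~\ref{sec:proj}, the labelled result is stationary for $\lambda^{(i)}$.

On the other hand, the labelled configuration formed by $s_1,\dots,s_k$ is stationary for $\lambda^{(i+1)}$, so it has the law of row $i+1$. By Lemma~\ref{lem:abelian}, these $k$ particles label $R$ as in Definition~\ref{def:diagram}. The other $m-k$ particles fill the rest of $R$ with the label $i$. So the labelled result has the law of row $i$.
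\end{proof}

\section{Elliptic kernels}\label{sec:kernels}

In this section and the next, we assume \eqref{eq:nondeg}.

\subsection{Interpolation}

The function $[z]$ is odd and entire, its zeros are simple, and
\[
[z+1]=-[z],\qquad [z+\tau]=-e^{-\pi\ii\tau-2\pi\ii z}[z].
\]
We say that a meromorphic function has \emph{twist} $\zeta\in\CC$ if $f(z+1)=f(z)$ and $f(z+\tau)=e^{-2\pi\ii\zeta}f(z)$. For example, $[z+\zeta]/[z]$ has twist $\zeta$. Only twist $0$ has a probabilistic meaning, but the proof needs all twists.

Let $R\subseteq V$ have size $K\ge1$. Let $\cV^\zeta_R$ be the space of functions of twist $\zeta$ whose poles are simple and lie among the points $u_i+\gamma+\Lambda$, $i\in R$. If $\zeta-K\gamma\notin\Lambda$, then for $r\in R$ the function
\begin{equation}\label{eq:H}
H^\zeta_R(z,r)=\frac{[z-u_r+\zeta-K\gamma]}{[\zeta-K\gamma]}\prod_{i\in R-r}\frac{[z-u_i]}{[u_{ri}]}\prod_{i\in R}\frac{[u_{ri}-\gamma]}{[z-u_i-\gamma]}
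\end{equation}
belongs to $\cV_R^\zeta$. It equals $1$ at $u_r$ and vanishes at $u_i$ for $i\in R-r$.

\begin{lem}\label{lem:interp}
If $\zeta-K\gamma\notin\Lambda$ and $f\in\cV^\zeta_R$, then $f(z)=\sum_{r\in R}H^\zeta_R(z,r)f(u_r)$.
\end{lem}

\begin{proof}
Multiply the difference of the two sides by $\prod_{i\in R}[z-u_i-\gamma]/[z-u_i]$. The product is entire and has twist $\zeta-K\gamma$. Comparing Fourier coefficients shows that an entire function whose twist is not in $\Lambda$ is zero.
\end{proof}

\subsection{Principal minors}

Let $M^\zeta$ be the $n\times n$ matrix with diagonal entries $1$ and off-diagonal entries $M^\zeta_{jl}=-H^\zeta_{V-j}(u_j,l)$. Simplifying \eqref{eq:H} gives, for all $j$ and $l$,
\begin{equation}\label{eq:M}
M^\zeta_{jl}=\frac{\alpha_l}{\alpha_j}\,\frac{[\gamma]\,[u_{jl}+\gamma+\omega]}{[\gamma+\omega]\,[u_{jl}+\gamma]},\qquad \omega=\zeta-n\gamma.
\end{equation}
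Thus $M^0=1-p$, with $p$ as in \eqref{eq:p}. If $j\notin R$ then $\cV_R^\zeta\subseteq\cV^\zeta_{V-j}$, so Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:harmonic}
\sum_lM^\zeta_{jl}f(u_l)=0\qquad(f\in\cV^\zeta_R,\ j\notin R).
\end{equation}
Taking $\zeta=0$ and $f=1$ shows that the rows of $p$ sum to $1$. If $p$ is a kernel, \eqref{eq:harmonic} also shows that $v\mapsto H^0_R(u_v,r)$ is harmonic outside $R$. It has the same values on $R$ as $H_R(\cdot,r)$, so the two are equal. This proves \eqref{eq:matchweight}.

We now use the determinant formula of Frobenius \cite{Fro82}:
\[
\det\left(\frac{[y_i-z_j+\omega]}{[\omega]\,[y_i-z_j]}\right)
=\frac{[\omega+\sum_i(y_i-z_i)]}{[\omega]}\,
\frac{\prod_{i<j}[y_i-y_j][z_j-z_i]}{\prod_{i,j}[y_i-z_j]}.
\]
With $y_i=u_i+\gamma$ and $z_i=u_i$, it gives, for $|A|=m$,
\begin{equation}\label{eq:minors}
\det M^\zeta_A=\frac{[\omega]^{m-1}[\omega+m\gamma]}{[\omega+\gamma]^m}\prod_{\{i,j\}\subseteq A}g_{ij},
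\qquad g_{ij}=\frac{[u_{ij}]^2}{[u_{ij}+\gamma][u_{ij}-\gamma]}.
\end{equation}
It is important that $g_{ij}$ does not depend on $\zeta$.

Suppose $p$ is an elliptic kernel. Then $w(A)=\det M^0_A\prod_{j\in A}\pi(j)$. Since $w(V-j)$ is independent of $j$, we get
\begin{equation}\label{eq:pi}
\pi(j)\ \propto\ \prod_{i\ne j}g_{ij}^{-1}=\alpha_j\prod_{i\ne j}\frac{[u_{ji}+\gamma]}{[u_{ji}]}.
\end{equation}
By \eqref{eq:minors} and \eqref{eq:pi}, $\mu_m(A)$ is proportional to \eqref{eq:rowweight}.

\subsection{The ring as a limit}\label{sec:ring}

Fix $0<t<1$. Take $u_j=j/n$, $\tau=\ii T$ and $\gamma=T\log(1/t)/(2\pi)$, and let $T\to0$. These parameters are admissible for small $T$, and all the $\alpha_j$ are equal. The formula
\[
[z]=T^{-1/2}\sum_{k\in\ZZ}(-1)^ke^{-\pi(z-k-1/2)^2/T}
\]
shows that $[z-(n-1)\gamma]/[z+\gamma]\to t^{n(1/2-z)}$ for $0<z<1$. Putting $z=1-k/n$, we see that $p$ converges to \eqref{eq:ring}.

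The stationary distribution and the law of the diagram both depend continuously on the kernel. So Theorem~\ref{thm:elliptic} implies the multiline description of the $t$-PushTASEP in \cite[Corollary~1.3]{AMW24}. Other limits replace $[z]$ by $\sin z$, $\sinh z$ or $z$ in \eqref{eq:p}.

\section{Proof of Theorem~\ref{thm:elliptic}}\label{sec:proof}

\subsection{Interpolation in several variables}

Call $\zeta=(\zeta_1,\dots,\zeta_k)\in\CC^k$ \emph{generic} if no $\zeta_a$, and no difference $\zeta_a-\zeta_b$ with $a\ne b$, lies in $\Lambda+\ZZ\gamma$. In this subsection $\zeta$ is generic or zero.

\begin{defn}
For $|R|\ge k$, let $\cW^\zeta_R$ be the space of meromorphic functions $\Phi(z_1,\dots,z_k)$, of twist $\zeta_a$ in each $z_a$, for which
\[
\widehat\Phi=\Phi\cdot\prod_{a=1}^k\prod_{i\in R}[z_a-u_i-\gamma]
\]
is entire and satisfies
\begin{equation}\label{eq:wheel}
\widehat\Phi(z)=0\quad\text{whenever } z_a=u_i \text{ and } z_c=u_i+\gamma\text{ for some } a<c,\ i\in R.
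\end{equation}
\end{defn}

Clearly $\cW_R^\zeta\subseteq\cW_S^\zeta$ when $R\subseteq S$. For $r\in\Omega_k(R)$, put $u_r=(u_{r_1},\dots,u_{r_k})$ and
\[
T^\zeta_R(z,r)=\prod_{a=1}^kH^{\zeta_a}_{R\setminus\{r_1,\dots,r_{a-1}\}}(z_a,r_a).
\]

\begin{lem}\label{lem:multi}
Each function $T_R^\zeta(\cdot,r)$ lies in $\cW_R^\zeta$, and $T^\zeta_R(u_s,r)=\delta_{sr}$ for $s\in\Omega_k(R)$. Every $\Phi\in\cW^\zeta_R$ satisfies
\[
\Phi(z)=\sum_{r\in\Omega_k(R)}T^\zeta_R(z,r)\,\Phi(u_r).
\]
\end{lem}

\begin{proof}
To check \eqref{eq:wheel} for $T_R^\zeta(\cdot,r)$, fix $a<c$ and $i\in R$. If $i\in\{r_1,\dots,r_a\}$, the $c$th factor has no pole at $u_i+\gamma$. Otherwise the $a$th factor vanishes at $u_i$. In both cases \eqref{eq:wheel} holds. The values at $u_s$ are found by looking at the first index where $s$ and $r$ differ.

For the expansion, apply Lemma~\ref{lem:interp} in the variable $z_1$. By \eqref{eq:wheel} with $a=1$, the function $\Phi(u_i,z_2,\dots,z_k)$ has no pole at $u_i+\gamma$ in any variable. It therefore lies in $\cW_{R-i}^{(\zeta_2,\dots,\zeta_k)}$, and we conclude by induction on $k$.
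\end{proof}

We also write $T_R^\zeta$ for the matrix on $\Omega_k$ with entries $T^\zeta_R(u_s,r)$ for $r\in\Omega_k(R)$, and with all other columns zero. Thus $T^0_R=T_R$. Lemma~\ref{lem:multi} gives
\begin{equation}\label{eq:nest}
T^\zeta_RT^\zeta_S=T^\zeta_ST^\zeta_R=T^\zeta_R\qquad(R\subseteq S).
\end{equation}

\subsection{The exchange operator}

Let $\zeta$ be generic and let $1\le b<k$. Write $z^*$ for the tuple $z$ with entries $b$ and $b+1$ exchanged. Put $d=z_b-z_{b+1}$ and $\delta=\zeta_{b+1}-\zeta_b+\gamma$, and define
\begin{equation}\label{eq:sigma}
(\sigma\Phi)(z)=\frac{[d+\gamma]}{[d]}\,\Phi(z^*)-\frac{[\gamma]\,[d+\delta]}{[\delta]\,[d]}\,\Phi(z).
\end{equation}
Setting $z=u_s$, we let $\sigma$ act on functions on $\Omega_k$ as well. Let $\tilde\zeta$ be obtained from $\zeta$ by replacing $(\zeta_b,\zeta_{b+1})$ by $(\zeta_{b+1}+\gamma,\zeta_b-\gamma)$. The map $\zeta\mapsto\tilde\zeta$ is an involution of the set of generic twists.

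\begin{lem}\label{lem:sigma}
We have $\sigma\cW^\zeta_R\subseteq\cW_R^{\tilde\zeta}$, and $T_R^{\tilde\zeta}\sigma=\sigma T^\zeta_R$ on functions on $\Omega_k$.
\end{lem}

\begin{proof}
Let $\Phi\in\cW^\zeta_R$. Both terms of \eqref{eq:sigma} have twists $\tilde\zeta$. The factor relating $\Phi$ to $\widehat\Phi$ is symmetric, so $\widehat{\sigma\Phi}=\sigma\widehat\Phi$. The entire function $[d]\,\sigma\widehat\Phi$ vanishes on $d=0$. By quasi-periodicity it vanishes whenever $d\in\Lambda$. So $\sigma\widehat\Phi$ is entire.

Next we check \eqref{eq:wheel}. If $(a,c)=(b,b+1)$, then $d=-\gamma$. The first term of $\sigma\widehat\Phi$ vanishes because of its coefficient, and the second by \eqref{eq:wheel}. For any other pair $a<c$, the exchange preserves the order of the two positions, so $\widehat\Phi(z)=\widehat\Phi(z^*)=0$. In this case $[d]\ne0$ on a dense part of the locus in \eqref{eq:wheel}, so $\sigma\widehat\Phi$ vanishes on all of it.

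Finally, let $\varphi$ be a function on $\Omega_k$, and let $\Phi\in\cW_R^\zeta$ be the function that agrees with $\varphi$ on $\Omega_k(R)$. Then $\sigma\Phi\in\cW_R^{\tilde\zeta}$ agrees with $\sigma\varphi$ on $\Omega_k(R)$. Lemma~\ref{lem:multi} now gives $\sigma T^\zeta_R\varphi=T^{\tilde\zeta}_R\sigma\varphi$.
\end{proof}

\subsection{The commutation relation}

Let $p$ be an elliptic kernel and let $1\le m\le n-1$. Fix $I\subseteq V$ with $|I|=m-1$, and put $J=V\setminus I$. Define a matrix on $\Omega_m$ by
\[
N_I^\zeta=\sum_{j\in J}w(I+j)\bigl(T^\zeta_{I+j}T^\zeta_{V-j}-T^\zeta_{V-j}T^\zeta_{I+j}\bigr).
\]
The coefficients $w(I+j)$ are those of the kernel $p$, and do not depend on $\zeta$.

\begin{lem}\label{lem:base}
If $\zeta$ is generic and $r_1\in J$, then column $r$ of $N_I^\zeta$ is zero.
\end{lem}

\begin{proof}
Put $l=r_1$. In this proof, $H_R$ denotes the $n\times n$ matrix $(H_R^{\zeta_1}(u_v,i))$, with zero columns outside $R$. A prime denotes deletion of the first entry of a tuple. Let $(R,S)$ be $(I+j,V-j)$ or $(V-j,I+j)$. Then
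\[
(T_R^\zeta T_S^\zeta)(s,r)=\sum_{v\in R}H_R(s_1,v)H_S(v,l)\,(T^{\zeta'}_{R-v}T^{\zeta'}_{S-l})(s',r'),
\]
where both sides are zero if $l\notin S$. The terms with $v\in I$ vanish, since $I\subseteq S$ and $l\notin I$. In the other terms, both $R-v$ and $S-l$ contain $I$, and one of them equals $I$. By \eqref{eq:nest}, the last factor is then $T_I^{\zeta'}(s',r')$. It remains to prove that
\begin{equation}\label{eq:one}
\sum_{j\in J}w(I+j)\,(H_{I+j}H_{V-j}-H_{V-j}H_{I+j})(v,l)=0\qquad(v\in V,\ l\in J).
\end{equation}

Write $M=M^{\zeta_1}$. We have $H_{V-j}=1-E_jM$, where $E_j$ is the $j$th diagonal matrix unit. Let $f_j$ be column $j$ of $H_{I+j}$, and put $c_j=(Mf_j)(j)$. The left side of \eqref{eq:one} equals
\begin{equation}\label{eq:one2}
\delta_{vl}\,w(I+l)\,c_l-\sum_{j\in J}w(I+j)f_j(v)M_{jl}.
\end{equation}
This is zero for $v\in I$, because each $f_j$ vanishes on $I$.

By \eqref{eq:harmonic}, $Mf_j$ vanishes on $J-j$. The matrix $M_J$ is invertible by \eqref{eq:minors}, so $f_j(v)=c_j(M_J^{-1})_{vj}$ for $v\in J$. Since $f_j(j)=1$, we get $c_j=\det M_J/\det M_{J-j}$. By \eqref{eq:minors} and \eqref{eq:pi}, as functions of $j\in J$,
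\[
c_j\ \propto\prod_{i\in J-j}g_{ij},\qquad
w(I+j)\ \propto\ \pi(j)\prod_{i\in I}g_{ij}\ \propto\prod_{i\in J-j}g_{ij}^{-1}.
\]
So $w(I+j)c_j$ is independent of $j$. For $v\in J$, the expression \eqref{eq:one2} is therefore a multiple of $\delta_{vl}-(M_J^{-1}M_J)_{vl}=0$.
\end{proof}

\begin{prop}\label{prop:N}
We have $N_I^\zeta=0$ for all generic $\zeta$, and also for $\zeta=0$.
\end{prop}

\begin{proof}
Since $|I|=m-1$, every $r\in\Omega_m$ has an entry in $J$. We prove that column $r$ vanishes for all generic $\zeta$, by induction on the position of the first such entry. Position $1$ is Lemma~\ref{lem:base}.

Suppose the position is $b+1$. Then the claim holds for $r^*$. By \eqref{eq:sigma}, the indicator functions of $r$ and $r^*$ satisfy
\[
\sigma\mathbf 1_{r^*}=\beta\,\mathbf 1_r+\beta'\,\mathbf 1_{r^*},\qquad
\beta=\frac{[u_{r_b}-u_{r_{b+1}}+\gamma]}{[u_{r_b}-u_{r_{b+1}}]}\ne0,
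\]
for some scalar $\beta'$. By Lemma~\ref{lem:sigma} and the claim for $r^*$, used at both $\zeta$ and $\tilde\zeta$,
\[
0=\sigma N_I^\zeta\mathbf 1_{r^*}=N_I^{\tilde\zeta}\sigma\mathbf 1_{r^*}=\beta\,N_I^{\tilde\zeta}\mathbf 1_r.
\]
Every generic twist has the form $\tilde\zeta$, so the induction is complete. Generic twists are dense, and $N_I^\zeta$ is continuous at $\zeta=0$ by \eqref{eq:nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
We have
\[
Z_m(\bT_mQ-Q\bT_m)=\sum_{|R|=m}\sum_{j\in V}w(R)\,x^Rx_j^{-1}\,(T_RT_{V-j}-T_{V-j}T_R).
\]
The terms with $j\notin R$ vanish by \eqref{eq:nest}. Writing $R=I+j$ in the others, we obtain $\sum_Ix^IN_I^0$, which is zero by Proposition~\ref{prop:N}. So $p$ is solvable by Proposition~\ref{prop:criterion}. The explicit weights were computed in Section~\ref{sec:kernels}.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

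For $S\subseteq V$ and $b\notin S$, let $h^S_{ab}=H_{S+b}(a,b)$ be the probability that the walk from $a$ reaches $b$ before $S$. In superscripts we write $l$ for $\{l\}$ and $Sl$ for $S+l$.

\subsection{The implications that hold for every kernel}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
The coefficients in $x$ of the entries of $Z_m(\bT_mQ-Q\bT_m)$ are rational functions of $p$. By Cramer's rule, their denominators can be taken to be products of proper principal minors of $1-p$ and of $\sum_j\det(1-p)_{V-j}$. These are nonzero for every kernel. By Section~\ref{sec:proof}, the numerators vanish on elliptic kernels, and hence on their Zariski closure. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Fix $1\le m\le n-2$. Take the content with $m$ parts equal to $2$, two parts equal to $0$, and all other parts equal to $1$. In stationarity, the sites of species $2$ have law $\mu_m$, by Section~\ref{sec:proj} and Theorem~\ref{thm:single}. So (a) implies that when a set $A$ with law $\mu_m$ settles in an independent set $R$ with law $\mu_{n-2}$, the result again has law $\mu_m$.

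Fix $j$, put $W=V-j$, and let $x_j\to0$. In the limit, $A$ is a subset of $W$ with law proportional to $w(A)x^A$. Also $R=W-i$ with probability proportional to $g_{ij}/x_i$, where we define $g_{ij}=w(V-i-j)$. By Lemma~\ref{lem:abelian}, settling in $W-i$ is the effect of a bell at $i$ for the kernel $p^W$. Hence $w(A)x^A$ is stationary for the PushTASEP with kernel $p^W$ and rates $g_{ij}/x_i$.

By Theorem~\ref{thm:single} and \eqref{eq:trace}, the stationary distribution of that process is proportional to $w(A+j)\prod_{i\in A}(x_i/g_{ij})$. Comparing the two expressions, we find that
\[
\frac{w(A+j)}{w(A)\prod_{i\in A}g_{ij}}\quad\text{depends only on $j$ and $m$.}
\]
Let $C(A)=\det(1-p)_A/\prod_{\{i,k\}\subseteq A}g_{ik}$. Then $C(A+j)/C(A)$ also depends only on $j$ and $m$. The function $C$ equals $1$ on singletons. If it is constant on $m$-sets, it takes equal values on any two $(m+1)$-sets with a common element, so it is constant on $(m+1)$-sets. This proves (b).
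\end{proof}

We record a consequence of (b). Let $S\neq\emptyset$, let $a,b\notin S$ be distinct, and put $B=V\setminus(S+a+b)$. By \eqref{eq:trace},
\begin{equation}\label{eq:hh}
1-h^S_{ab}h^S_{ba}=\frac{w(B+a+b)\,w(B)}{w(B+a)\,w(B+b)}=\kappa_{|S|}\,g_{ab},
\end{equation}
where $\kappa_{|S|}>0$ depends only on $|S|$.

\begin{cor}\label{cor:torus}
Let $d\ge2$ and $N\ge5$. A nearest-neighbour kernel on $(\ZZ/N\ZZ)^d$ that gives positive probability to every step in a positive coordinate direction is not solvable.
\end{cor}

\begin{proof}
Take $a$ and $b$ at distance two on a coordinate line. The product $h^S_{ab}h^S_{ba}$ is zero when $S$ consists of the $2d$ neighbours of $a$. It is positive when $S$ consists of $2d$ sites off the line. This contradicts \eqref{eq:hh}.
\end{proof}

\subsection{Two identities for hitting probabilities}

In the rest of this section, $p$ is $3$-connected and satisfies (b). In particular $h^S_{ab}>0$ whenever $|S|\le2$ and $a,b\notin S$. Each of the next two lemmas is proved by showing that the sign of a difference has incompatible symmetries.

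\begin{lem}\label{lem:four}
Let $|S|\le1$, and let $a,b,i,l$ be distinct sites outside $S$. Then
\[
g_{ab}\,g_{il}\,h^{Sl}_{ai}\,h^{Si}_{bl}=g_{al}\,g_{bi}\,h^{Sb}_{ai}\,h^{Sa}_{bl}.
\]
\end{lem}

\begin{proof}
Fix $a$. Denote the two sides by $F(i,b,l)$ and $F'(i,b,l)$, and put $\epsilon=\sgn(F-F')$.

Let $q=p^W$ with $W=S\cup\{a,b,i,l\}$, and put $D_{jk}=1-q_{jk}q_{kj}$. Then $D_{ab}h^{Sl}_{ai}=q_{ai}+q_{ab}q_{bi}$, and the same holds with the four sites permuted. Take determinants in the two products
\[
\begin{pmatrix}1&q_{ab}\\q_{ba}&1\end{pmatrix}
\begin{pmatrix}q_{ai}&q_{al}\\q_{bi}&q_{bl}\end{pmatrix},
\qquad
\begin{pmatrix}q_{ai}&q_{al}\\q_{bi}&q_{bl}\end{pmatrix}
\begin{pmatrix}1&q_{il}\\q_{li}&1\end{pmatrix}.
\]
Eliminating the determinant of the common factor gives
\[
D_{ab}D_{il}\bigl(h^{Sl}_{ai}h^{Si}_{bl}-h^{Si}_{al}h^{Sl}_{bi}\bigr)
=D_{al}D_{bi}\,h^{Sb}_{ai}h^{Sa}_{bl}-D_{ai}D_{bl}\,h^{Sb}_{al}h^{Sa}_{bi}.
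\]
By \eqref{eq:hh}, $D_{jk}=\kappa_{|S|+2}\,g_{jk}$. So this says that $F-F'$ is symmetric in $i$ and $l$, and $\epsilon(l,b,i)=\epsilon(i,b,l)$.

On the other hand, \eqref{eq:hh} gives
\[
\frac{F(i,b,l)}{F'(i,b,l)}\cdot\frac{F(i,l,b)}{F'(i,l,b)}=\frac{h^{Si}_{bl}h^{Si}_{lb}}{h^{Sa}_{bl}h^{Sa}_{lb}}=1,
\]
so $\epsilon(i,l,b)=-\epsilon(i,b,l)$. Combining the two symmetries, a cyclic shift of the three arguments reverses the sign of $\epsilon$. This shift has order three, so $\epsilon=0$.
\end{proof}

\begin{lem}\label{lem:five}
For distinct sites $a,k,i$, the product $Y^l_{aki}=h^l_{ak}h^l_{ki}h^l_{ia}$ is the same for all $l\notin\{a,k,i\}$.
\end{lem}

\begin{proof}
By \eqref{eq:hh}, the number $y_{ai}=h^l_{ai}h^l_{ia}$ lies in $(0,1)$ and does not depend on $l$. On the orderings of a fixed set of five sites, define
\[
\epsilon(l,b,a,k,i)=\sgn\bigl(Y^l_{aki}-Y^b_{aki}\bigr).
\]
This is odd in its first two arguments, and invariant under cyclic shifts of the last three. It is also odd under reversal of the last three, because $Y^l_{aki}Y^l_{ika}=y_{ak}y_{ki}y_{ia}$ does not depend on $l$. So $\epsilon$ transforms by the sign character of $S_2\times S_3$.

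We have $(1-y_{ik})h^{kl}_{ai}=h^l_{ai}-h^l_{ak}h^l_{ki}$. Indeed, both sides are harmonic in $a$ outside $\{i,k,l\}$, and they agree on this set. Therefore
\[
\rho^l_{ai}:=\frac{h^{kl}_{ai}}{h^l_{ai}}=\frac{1-Y^l_{aki}/y_{ai}}{1-y_{ik}}.
\]
Dividing the case $S=\{k\}$ of Lemma~\ref{lem:four} by the case $S=\emptyset$ gives $\rho^l_{ai}/\rho^b_{ai}=\rho^a_{bl}/\rho^i_{bl}$. Hence
\[
\epsilon(l,b,a,k,i)=\epsilon(a,i,b,k,l).
\]
This permutation of the arguments is a $4$-cycle. Together with the maximal subgroup $S_2\times S_3$, it generates $S_5$. If $\epsilon$ were not identically zero, it would transform by a character of $S_5$ equal to $-1$ on a transposition and to $1$ on a $4$-cycle. There is no such character.
\end{proof}

\subsection{The Green function}

Let $\Gamma^b$ be the inverse of $L_{V-b}$, extended by zeros in row and column $b$. Put $G=\Gamma^1$ and $R_{ab}=\Gamma^b_{aa}$. Column $a$ of $\Gamma^b$ is the unique function $f$ with $Lf=\mathbf 1_a-\mathbf 1_b$ and $f(b)=0$. Hence
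\begin{equation}\label{eq:Gamma}
\Gamma^b_{ka}=R_{ab}\,h^b_{ka}=G_{ka}-G_{kb}-G_{ba}+G_{bb}.
\end{equation}
It follows that $R_{ab}=R_{ba}$ and $\Gamma^a_{bl}+\Gamma^b_{al}=R_{ab}$.

Since $w(V-a)$ is constant, (b) shows that $\pi(a)\prod_{i\ne a}g_{ai}$ is constant. Using (b) again, $R_{ab}=w(V-a-b)/w(V-b)$ is a constant multiple of $g_{ab}$. So the case $S=\emptyset$ of Lemma~\ref{lem:four} becomes
\begin{equation}\label{eq:R}
R_{ab}\bigl(R_{il}\Gamma^b_{ai}-\Gamma^l_{ai}\Gamma^i_{bl}\bigr)=R_{il}\,\Gamma^b_{ai}\,\Gamma^b_{al}.
\end{equation}
The right side is positive, so the bracket is nonzero.

Let $1\in W\subsetneq V$ with $|W|\ge3$, and let $v\notin W$. Write $X^v=(G_{vb})_{b\in W}$. For each $b\in W$, choose distinct $i,l\in W-b$. By \eqref{eq:Gamma}, equation \eqref{eq:R} with $a=v$ expresses $R_{vb}$ as a rational function of $G_W$ and $X^v$. These numbers determine $G_{vv}=R_{v1}$, and then all the $G_{bv}$. Thus
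\begin{equation}\label{eq:Psi}
G_{W+v}=\Psi(G_W,X^v),
\end{equation}
where $\Psi$ is a fixed rational map whose denominators are nonzero at $(G_W,X^v)$.

Next, let $X=(X_b)_{b\in W}$ be variables with $X_1=0$. Put $\ell_{ab}=X_a-X_b-G_{ba}+G_{bb}$, so that $\ell_{ab}(X^v)=\Gamma^b_{va}$. For distinct $a,b,i,l\in W$, consider the quadric
\begin{equation}\label{eq:quadric}
R_{ib}\,\Gamma^l_{ia}\,\ell_{il}\,\ell_{ab}-R_{il}\,\Gamma^b_{ia}\,\ell_{ib}\,\ell_{al}.
\end{equation}
Its coefficients are polynomials in $G_W$. Lemma~\ref{lem:five} and \eqref{eq:hh} give $h^l_{ia}h^l_{vi}h^b_{va}=h^b_{ia}h^b_{vi}h^l_{va}$. By \eqref{eq:Gamma}, this says that \emph{every quadric \eqref{eq:quadric} vanishes at $X^v$}.

Let $\mathfrak q$ be the span of the forms $(X_a-X_b)(X_i-X_l)$, with $a,b,i,l\in W$ distinct. It contains the quadratic part of each quadric \eqref{eq:quadric}, whatever the entries of $G_W$.

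\begin{lem}\label{lem:span}
For the matrix $G_W$ coming from $p$, these quadratic parts span $\mathfrak q$.
\end{lem}

\begin{proof}
Fix four sites. Let $U_1=(X_a-X_b)(X_i-X_l)$, and let $U_2$ and $U_3$ be its images under cyclic permutations of $b,i,l$. Then $U_1+U_2+U_3=0$, and these forms span a plane. Among the quadratic parts there is a combination with positive coefficients of each of the three pairs $U_j,U_k$. If these three combinations did not span the plane, they would all vanish at some real point $(U_1,U_2,U_3)\ne0$. Its three coordinates would have pairwise opposite signs, which is impossible.
\end{proof}

\subsection{Reconstruction of the curve}

Take complex parameters $\tau,\gamma,(u_a)_{a\in W}$ satisfying \eqref{eq:nondeg}, and a scalar $c\ne0$. With $g_{1b}$ as in \eqref{eq:minors}, put
\[
X_b(z)=c\,g_{1b}\,H^0_{\{1,b\}}(z,b)\quad(b\in W-1),\qquad X_1(z)=0.
\]
We call $(X_b(u_a))_{a,b\in W}$ an \emph{elliptic matrix}, and we let $\cE_W$ be the Zariski closure of the set of these matrices.

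The functions $X_b(z)$, $b\in W-1$, together with the constant $1$, form a basis of $\cV^0_W$. So for $|W|\ge3$, the map $z\mapsto X(z)$ embeds $\CC/\Lambda$, with the points $u_b+\gamma$ removed, as a closed affine curve.

For admissible parameters, the elliptic kernel on $W$ is $3$-connected, and it satisfies (b) by \eqref{eq:minors}. By \eqref{eq:Gamma}, its matrix $G$ is the elliptic matrix for some $c>0$. The admissible parameters contain an open subset of a real form of the connected complex parameter space. By analytic continuation, a homogeneous polynomial identity satisfied by their Green functions holds for all elliptic matrices. In particular:
\begin{itemize}
\item all elliptic matrices satisfy \eqref{eq:Psi} wherever its denominators are nonzero;
\item the quadrics \eqref{eq:quadric} of an elliptic matrix vanish on its curve $X(z)$.
\end{itemize}
For the second statement, add a site $v$ with $u_v=z$.

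For $|W|\ge4$, let $\mathcal B\subseteq\cE_W$ be the Zariski open subset on which the quadratic parts of \eqref{eq:quadric} span $\mathfrak q$, with its reduced structure. Let $\mathcal Z\subseteq\mathcal B\times\CC^{W-1}$ be the subscheme defined by all the quadrics \eqref{eq:quadric}.

\begin{lem}\label{lem:flat}
The projection $\mathcal Z\to\mathcal B$ is open in the Zariski topology. Its fibre over an elliptic matrix is the curve $X(z)$.
\end{lem}

\begin{proof}
Put $k=|W|$. Since $X_1=0$, the space $\mathfrak q$ contains $(X_a-X_b)X_i$ for all distinct $a,b,i\in W-1$. So, modulo the ideal $(\mathfrak q)$, all products of two distinct variables are equal to a single element $\xi$. Also $\xi X_a\equiv X_aX_bX_i\equiv\xi X_b$. Hence any two monomials of the same degree that are not pure powers are congruent. The graded pieces of $\CC[X]/(\mathfrak q)$ therefore have dimensions at most $1,k-1,k,k,\dots$.

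Let $d\ge2$, and let $\mathcal P_d$ be the space of polynomials in $X$ of degree at most $d$. For a point of $\mathcal B$, let $\mathcal N_d$ be the quotient of $\mathcal P_d$ by the span of the products of the quadrics \eqref{eq:quadric} with $\mathcal P_{d-2}$. Taking top-degree parts shows that $\dim\mathcal N_d\le kd$.

For an elliptic matrix, restriction to the curve maps $\mathcal N_d$ to the space of elliptic functions with poles of order at most $d$ at the $k$ points $u_b+\gamma$. That space has dimension $kd$. The map is onto, because an elliptic curve embedded by a complete linear system of degree at least three is projectively normal \cite[Ex.~IV.4.2]{Har77}. So the map is an isomorphism for every $d$. This means that the quadrics generate the ideal of the curve, which proves the second assertion.

The condition $\dim\mathcal N_d\ge kd$ is closed, and elliptic matrices are dense in $\mathcal B$. So $\dim\mathcal N_d=kd$ on all of $\mathcal B$. The spaces $\mathcal N_d$ are the fibres of a coherent sheaf on the reduced scheme $\mathcal B$, and this sheaf is therefore locally free \cite[Ex.~II.5.8]{Har77}. The direct image of $\mathcal O_{\mathcal Z}$ is the direct limit of these sheaves, so $\mathcal Z$ is flat over $\mathcal B$. A flat morphism of finite type between noetherian schemes is open \cite[Ex.~III.9.1]{Har77}.
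\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
Let $3\le k<n$, $W=\{1,\dots,k\}$ and $v=k+1$. We prove that $G_{W+v}\in\cE_{W+v}$, by induction on $k$.

Each elliptic matrix on $W+v$ gives a pair, consisting of its restriction to $W$ and its row $v$ restricted to $W$. Let $\mathcal D$ be the set of these pairs. By \eqref{eq:Psi}, it suffices to show that $(G_W,X^v)$ lies in the Zariski closure of $\mathcal D$.

First let $k=3$. We show that $\mathcal D$ is Zariski dense in the whole space $\CC^4\times\CC^2$. Fix $u_1=0$, and let the six parameters $c,\tau,\gamma,u_2,u_3,u_4$ vary in a small complex neighbourhood of an admissible point. There the denominators of $\Psi$ are nonzero, and the elliptic matrix on $W+v$ lies in $\mathcal B$ by Lemma~\ref{lem:span}. So the pair determines this matrix. By Lemma~\ref{lem:flat}, the matrix determines the affine curve, and its rows are the points $X(u_a)$.

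We thus recover $\CC/\Lambda$ up to isomorphism, together with the points $u_a$ and the set of punctures $\{u_a+\gamma\}$. This leaves countably many possibilities for the six parameters. A holomorphic map between six-dimensional manifolds with countable fibres has rank six somewhere. So $\mathcal D$ contains a nonempty open set, as required.

Now let $k\ge4$. By induction and Lemma~\ref{lem:span}, we have $G_W\in\mathcal B$, and so $(G_W,X^v)\in\mathcal Z$. Suppose that a polynomial $P$ vanishes on $\mathcal D$ but not at this point. By Lemma~\ref{lem:flat}, the image of $\mathcal Z\cap\{P\ne0\}$ is a nonempty open subset of $\mathcal B$, so it contains an elliptic matrix. The fibre over that matrix is its curve. All but finitely many points of the curve belong to $\mathcal D$, so $P$ vanishes on the fibre. This is a contradiction, and the induction is complete.

We conclude that $G\in\cE_V$. The matrix $L_{V-1}$ is the inverse of $G_{V-1}$, the rest of $L$ is determined by its zero row and column sums, and $p(a,b)=-L_{ab}/L_{aa}$. So $p$ is a rational function of $G$, homogeneous of degree zero and regular at the Green function of every kernel. Take a polynomial vanishing on all elliptic kernels, express it in terms of $G$, and clear denominators. The result vanishes on the elliptic matrices with admissible parameters and $c>0$. By analytic continuation it vanishes on $\cE_V$. Hence the original polynomial vanishes at $p$.
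\end{proof}

\section{A formula for the currents}\label{sec:current}

\begin{proof}[Proof of Theorem~\ref{thm:current}]
By Section~\ref{sec:proj}, we may assume that there are $m$ particles of a single species. Suppose a bell rings at $j$ when the occupied set is $B+j$, with $j\notin B$. The carrier walks until it leaves $B+j$. Its expected number of steps from $a$ to $b$ is $(L_{B+j}^{-1})_{ja}\,\pi(a)p(a,b)$, where the matrix entry is read as $0$ if $a\notin B+j$. By Theorem~\ref{thm:single}, the required rate is
\[
\frac{\pi(a)p(a,b)}{Z_m}\sum_{|B|=m-1}x^Bf_B(a),\qquad
f_B(a)=\sum_{j\notin B}w(B+j)\,(L_{B+j}^{-1})_{ja}.
\]
We claim that $f_B(a)=w(B)$ for all $a$. For $a\notin B$, only $j=a$ contributes, and the claim is Cramer's rule. For $l\in B$, we have $\sum_af_B(a)L_{al}=0$, and the constant function $w(B)$ satisfies the same equations. So $f_B-w(B)$ is a row vector supported on $B$ and annihilated by the invertible matrix $L_B$. This proves the claim, and the sum over $B$ equals $Z_{m-1}$.
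\end{proof}

The current of a single species $i$ is the difference of the expressions for $i$ and $i+1$.

\end{document}
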